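\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=2.8cm]{geometry}

\newtheorem{satz}{Theorem}[section]
\newtheorem{lem}[satz]{Lemma}
\newtheorem{bem}[satz]{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\ot}{\otimes}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\ff}{\mathfrak{f}}
\newcommand{\Ker}{\operatorname{Ker}}
\newcommand{\Imm}{\operatorname{Im}}
\newcommand{\Tor}{\operatorname{Tor}_1^{\Z}}
\newcommand{\proof}{\noindent{\bf Proof\,:}\quad}
\newcommand{\hfbox}{\hfill$\Box$\medskip}
\newcommand{\head}[1]{\medskip\noindent{\bf #1}\quad}

\begin{document}

\begin{center}
{\LARGE\bf On the third Fox quotient\\[2mm] and free presentations}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}
\vspace{5mm}

\begin{abstract}
\noindent Let $G$ be a group with an N-series $\cG$, and let $H$ be any subgroup. Hartl described $I^2_{\cG}(G)I(H)/I^3_{\cG}(G)I(H)$ as a tensor product of enveloping rings, taken in degree three, modulo the images of a torsion operator and of a secondary operator. We give a short, self-contained proof of this theorem, including the functorial and the explicit form of both operators. The two operators are read off from the Fox derivatives of the relators of $H$.
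\end{abstract}

\noindent{\bf Keywords\,:} group ring, Fox quotient, N-series, enveloping algebra, Fox derivative.

\vspace{5mm}
\begin{center}{\bf Introduction}\end{center}

An N-series $\cG$ of a group $G$ induces a filtration $I^n_{\cG}(G)$ of the group ring $\Z(G)$. The \emph{Fox quotients} of a subgroup $H$ are the groups
\[ Q_n^{\cG}(G,H)=I^{n-1}_{\cG}(G)I(H)\big/I^n_{\cG}(G)I(H). \]
When $H=G$ and $\cG$ is the lower central series they are the augmentation quotients, which Quillen \cite{Qu} compared with the enveloping ring of the Lie ring of $G$. The second augmentation quotient was determined for all groups by Bachmann and Gr\"unenfelder \cite{BG}. The third was determined by Tahara \cite{Ta} for finite groups and by Hartl \cite{Q3} in general.

In \cite{Fox} Hartl extends Quillen's map to epimorphisms $\theta_n^{\cG H}\colon{\rm U}^{\cG}_n(G,H)\to Q_n^{\cG}(G,H)$. His main result, Theorem 6.1 there, is a natural exact sequence
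\[ \Tor(G/G_{(2)},H^{ab})\oplus\big(\Ker l_2^{\cG H}\cap\Ker c_2^H\big)
\xrightarrow{(\delta_1,\delta_2)}{\rm U}^{\cG}_3(G,H)\xrightarrow{\theta_3^{\cG H}}Q_3^{\cG}(G,H)\to0 \]
for arbitrary $G$, $\cG$ and $H$, in which $\delta_2$ is defined only modulo the image of $\delta_1$.

The proof in \cite{Fox} is the only one known to us. It first describes $I(G)I(H)/I^3_{\cG}(G)I(H)$ by gluing two pushout squares. One comes from the homological pushout lemma of that paper. The other is Theorem 3.5 of \cite{Q3}, which describes $I^2(H)/I^4(H)$. The kernel of $\theta_3^{\cG H}$ is then extracted by two snake lemma arguments, a separate computation with six-term sequences, and a further lemma from \cite{Q3}.

We replace all of this by one free presentation $H=F/R$. The module $\Z(G)I(H)$ is a quotient of a free $\Z(G)$-module, and its relations are spanned by the elements
\[ (g-1)Dr\quad\text{and}\quad Dr\qquad(g\in G,\ r\in R), \]
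where $D$ is the Fox derivative. The filtration quotients of the free module are plain tensor products, so it remains to see which relations lie in the second filtration term. \emph{Those of the first kind give $\delta_1$. Those of the second kind, corrected by relations of the first kind, give $\delta_2$.} The freedom in the correction is the indeterminacy of $\delta_2$.

No result of \cite{Fox} or \cite{Q3} is used. The only inputs are the three textbook facts (F1)--(F3) below, and even the isomorphism in degree two is reproved. The descriptions of $Q_2^{\cG}(G,H)$ and of $I(G)I(H)/I^3_{\cG}(G)I(H)$ come out as by-products (Remark \ref{by}).

The theorem and the definitions of $\delta_1,\delta_2$ are Hartl's, and the tools are classical. Lemma \ref{pres} is a form of the relation module sequence, see \cite{Fo} and \cite[VI.6]{HS}. Step 2 of the proof follows the pattern of Hopf's formula. Free presentations have long been used for Fox and dimension \emph{subgroups}, see \cite{Gu,HMP,MP}, and \cite[Theorem 3.3]{HMP} realizes a torsion product through the abelianized presentation as we do. The idea of reaching augmentation quotients through a filtered complex underlies the spectral sequences of Stallings \cite{St} and Gr\"unenfelder \cite{Gr}. Our contribution is the direct derivation of Hartl's sequence by these means.

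\head{Conventions.} The lower central series of a group $\Gamma$ is written $\Gamma_j$, and its augmentation ideal $I(\Gamma)$. We put $[a,b]=aba^{-1}b^{-1}$ in a group and $[u,v]=uv-vu$ in a ring. The symbol $\ot_\Gamma$ refers to $\Z(\Gamma)$, and $\ot$ to $\Z$. For $a,b\in\Gamma$ and $d\in\Z$,
\begin{align}
ab-1&=(a-1)+(b-1)+(a-1)(b-1),\label{prod}\\
[a,b]-1&=[a-1,b-1]\,a^{-1}b^{-1},\label{comm}\\
a^d-1&\equiv d(a-1)+\tbinom d2(a-1)^2 \mod I^3(\Gamma).\label{pow}
\end{align}
In particular $\Gamma_j-1\subset I^j(\Gamma)$. We use the following facts, where $F$ is a free group and $A,B$ are abelian groups.
\begin{itemize}
\item[(F1)] $I(F)$ is a free left $\Z(F)$-module \cite[VI.5]{HS}.
\item[(F2)] The commutator induces an isomorphism $F^{ab}\wedge F^{ab}\cong F_2/F_3$ \cite[Ch.~5]{MKS}.
\item[(F3)] $\Tor(A,B)$ is generated by symbols $\langle a,d,b\rangle$ with $da=0$ and $db=0$. For an extension $B'\hookrightarrow\tilde B\twoheadrightarrow B$, the connecting homomorphism sends $\langle a,d,b\rangle$ to $a\ot d\tilde b\in A\ot B'$, where $\tilde b$ lifts $b$. The same holds in the first variable \cite[V.6]{ML}.
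\end{itemize}

\section{The canonical approximation}

Let $\cG$ be an N-series, that is, a chain of subgroups $G=G_{(1)}\supset G_{(2)}\supset\cdots$ with $[G_{(i)},G_{(j)}]\subset G_{(i+j)}$. Put $I_0=\Z(G)$. For $n\ge1$ the ideal $I_n=I^n_{\cG}(G)$ is spanned by the products $(g_1-1)\cdots(g_s-1)$ with $g_i\in G_{(k_i)}$ and $\sum k_i\ge n$. We abbreviate
\[ A=G/G_{(2)},\qquad B=H^{ab}. \]

Let $U$ and $V$ be the enveloping rings of the graded Lie rings $\bigoplus G_{(i)}/G_{(i+1)}$ and $\bigoplus H_j/H_{j+1}$. Thus $U_1=A$ and $V_1=B$. We write $(g)_i\in U_i$ for the class of $g\in G_{(i)}$, and $(h)_j\in V_j$ for the class of $h\in H_j$. In degree one we write $\bar g$ and $\bar h$. The inclusion $H\subset G$ induces a ring homomorphism $V\to U$, which we suppress: factors to the left of $\ot$ are read in $U$.

Quillen's map is the surjective homomorphism of graded rings $\theta\colon U\to\bigoplus I_i/I_{i+1}$ sending $(g)_i$ to the class of $g-1$. The next lemma is known \cite{BG,Q3}. We prove it by the usual device of twisting with a bilinear cocycle.

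\begin{lem}\label{two} The map $\theta_i\colon U_i\to I_i/I_{i+1}$ is an isomorphism for $i\le2$.
\end{lem}

\proof The case $i=0$ is clear. The additive map $\Z(G)\to A$, $g\mapsto\bar g$, kills $I_2$ and inverts $\theta_1$. For $i=2$, make $C=U_2\times G$ into a group by
\[ (u,g)(u',g')=(u+u'-\bar g\bar g',\,gg'). \]
The subgroup $N=\{(-(g)_2,g)\mid g\in G_{(2)}\}$ meets the central subgroup $U_2$ trivially. Since $([g,g'])_2=\bar g\bar g'-\bar g'\bar g$, we have
\[ (0,g)(0,g')=\big(-([g,g'])_2,[g,g']\big)\,(0,g')(0,g), \]
so $N$ contains all commutators. Hence $C/N$ is an abelian group containing $U_2$. The additive map $\psi\colon\Z(G)\to C/N$, $g\mapsto(0,g)N$, satisfies
\[ \psi\big((g-1)(g'-1)\big)=\bar g\bar g'\quad(g,g'\in G),\qquad \psi(g-1)=(g)_2\quad(g\in G_{(2)}). \]
It therefore kills $I_1I_2$, $I_2I_1$ and $G_{(3)}-1$, which span $I_3$, and it induces a left inverse of $\theta_2$.\hfbox

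For $i\le2$ we identify $I_i/I_{i+1}$ with $U_i$, and write $\{u\}_i$ for the class of $u\in I_i$.

Let $\bar V=\bigoplus_{j\ge1}V_j$, and let $W={\rm U}_3^{\cG}(G,H)$ be the degree three part of $U\ot_V\bar V$. The map
\[ \theta_3^{\cG H}\colon W\to Q_3^{\cG}(G,H)=I_2I(H)/I_3I(H) \]
sends $u\ot v\in U_i\ot V_{3-i}$ to the product of representatives, in $I_i$ and $I^{3-i}(H)$, of the images of $u$ and $v$ under the Quillen maps of $G$ and $H$. As $V$ is generated by $V_1$, the canonical map
\[ \nu\colon U_2\ot B\to W \]
is surjective.

\section{Fox quotients and free presentations}

Fix an epimorphism $\pi\colon F\to H$ with $F$ free, and let $R=\Ker\pi$. Put $\ff=I(F)$, $E=F^{ab}$ and
\[ K=\Ker(E\to B)=RF_2/F_2\cong R/(R\cap F_2). \]
Where an element of $H$ is called for, an element of $F$ stands for its image under $\pi$. Define left $\Z(G)$-modules
\[ T_n=I_n\ot_F\ff\qquad(n\ge0). \]
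By (F1) they form a chain $T_0\supset T_1\supset\cdots$. Since $F$ acts trivially on $I_n/I_{n+1}$,
\[ T_0/T_1=E,\qquad T_1/T_2=A\ot E,\qquad T_2/T_3=U_2\ot E. \]
We shall often use that $u\ot z\in T_{i+j-1}$ for $u\in I_i$ and $z\in\ff^{\,j}$.

The Fox derivative $D\colon F\to T_0$, $Df=1\ot(f-1)$, satisfies $D(ff')=Df+f\,Df'$. Since $R$ acts trivially on $T_0$, the restriction of $D$ to $R$ is a homomorphism, and
\begin{equation}\label{FR}
D[f,r]=(f-1)Dr\qquad(f\in F,\ r\in R).
\end{equation}
Let $S\subset T_1$ be the subgroup generated by the elements $u\,Dr$ with $u\in I_1$ and $r\in R$.

\begin{lem}\label{pres} {\rm(a)} The map $\mu\colon T_0\to\Z(G)I(H)$, $u\ot z\mapsto u\,\pi(z)$, sends $T_n$ onto $I_nI(H)$ and has kernel $D(R)+S$.

\noindent{\rm(b)} For $n\ge1$, $\pi$ induces an isomorphism $T_1/(T_n+S)\cong(I_1/I_n)\ot_HI(H)$. In particular $T_1/(T_2+S)=A\ot B$.
\end{lem}

\proof The kernel of $\ff\twoheadrightarrow I(H)$ is the left ideal generated by $R-1$. So for a right $H$-module $M$, the group $M\ot_HI(H)$ is the quotient of $M\ot_F\ff$ by the elements $m\ot(r-1)$. Taking $M=I_1/I_n$ gives (b). Taking $M=\Z(G)=\Z\oplus I_1$ gives (a), because $\Z(G)$ is free over $\Z(H)$ and hence $\Z(G)\ot_HI(H)$ embeds in $\Z(G)$.\hfbox

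Now consider the epimorphism
\[ \kappa\colon\ T_2\longrightarrow T_2/T_3=U_2\ot E\longrightarrow U_2\ot B\stackrel{\nu}{\longrightarrow}W. \]
The composite $\theta_3^{\cG H}\kappa$ is induced by $\mu$. As $\mu(T_n)=I_nI(H)$ and $\kappa(T_3)=0$, it follows that $\theta_3^{\cG H}$ is onto and
\begin{equation}\label{ker}
\Ker\theta_3^{\cG H}=\kappa\big(T_2\cap(D(R)+S)\big).
\end{equation}
One rule suffices to evaluate $\kappa$.

\begin{lem}\label{rule} Let $i\ge0$, $j\ge1$ and $i+j=3$. For $u\in I_i$ and $w\in F_j$ one has $u\,Dw\in T_2$ and
\[ \kappa(u\,Dw)=\{u\}_i\ot(w)_j. \]
\end{lem}

\proof For $j=1$ this is the definition of $\kappa$. Let $j>1$. By \eqref{prod}, $w\mapsto u\,Dw$ is a homomorphism $F_j\to T_2/T_3$, so we may assume that $w=[f,v]$ with $f\in F$ and $v\in F_{j-1}$. By \eqref{comm},
\[ u\,Dw\equiv u(f-1)\,Dv-u(v-1)\,Df \mod T_3. \]
By induction on $j$, the map $\kappa$ sends this to
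\[ \{u\}_i\bar f\ot(v)_{j-1}-\{u\}_i(v)_{j-1}\ot\bar f=\{u\}_i\ot[\bar f,(v)_{j-1}]=\{u\}_i\ot(w)_j, \]
since the tensor product is taken over $V$.\hfbox

\section{The third Fox quotient}

Define $l_2=l_2^{\cG H}\colon B\wedge B\to A\ot B$ and $c_2=c_2^H\colon B\wedge B\to H_2/H_3$ by
\[ l_2(\bar a\wedge\bar b)=\bar a\ot\bar b-\bar b\ot\bar a,\qquad c_2(\bar a\wedge\bar b)=[a,b]H_3, \]
and put $X=\Ker l_2\cap\Ker c_2$.

\begin{satz}[Hartl]\label{main} For every group $G$, N-series $\cG$ and subgroup $H$ there is a natural exact sequence
\[ \Tor(A,B)\oplus X\xrightarrow{(\delta_1,\delta_2)}{\rm U}_3^{\cG}(G,H)\xrightarrow{\theta_3^{\cG H}}Q_3^{\cG}(G,H)\to0. \]
The map $\delta_1$ is the homomorphism \eqref{d1}. The additive relation $\delta_2$, defined by \eqref{d2}, has indeterminacy $\Imm\delta_1$, so it is a homomorphism $X\to{\rm U}_3^{\cG}(G,H)/\Imm\delta_1$. It is given explicitly by \eqref{d2ex}.
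\end{satz}

We first recall the operators from \cite{Fox} and then give the proof.

\head{Construction of $\delta_1$.} Lemma \ref{two}, applied to $G$ and to $H$, gives extensions
\[ U_2\hookrightarrow I_1/I_3\twoheadrightarrow A,\qquad V_2\hookrightarrow I(H)/I^3(H)\twoheadrightarrow B. \]
Their connecting homomorphisms map $\Tor(A,B)$ to $U_2\ot B$ and to $A\ot V_2$. Let $\tau_G$ and $\tau_H$ be the resulting maps to $W$, and put $\delta_1=\tau_H-\tau_G$. By (F3) and \eqref{pow}, if $g^d\in G_{(2)}$ and $h^d\in H_2$ then
\begin{equation}\label{d1}
\delta_1\langle\bar g,d,\bar h\rangle=\bar g\ot(h^d)_2-(g^d)_2\ot\bar h+\tbinom d2\big(\bar g^2\ot\bar h-\bar g\ot\bar h^2\big).
\end{equation}

\head{Construction of $\delta_2$.} Let $\Pi=(I_1/I_3)\ot_HI(H)$. The inclusion $U_2\subset I_1/I_3$ induces a map $\beta\colon U_2\ot B=U_2\ot_HI(H)\to\Pi$. For $a,b\in H$ put
\[ \ell(a,b)=(a-1)\ot(b-1)-(b-1)\ot(a-1)-[a-1,b-1]\ot\big((a-1)+(b-1)\big)\ \in\ \Pi. \]
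For $x\in X$, let $\delta_2(x)$ be the set of all elements
\begin{equation}\label{d2}
\nu(y)-1\ot\Big(\prod_i[a_i,b_i]\Big)_3,\quad\text{where}\quad x=\sum_i\bar a_i\wedge\bar b_i\quad\text{and}\quad\beta(y)=\sum_i\ell(a_i,b_i).
\end{equation}
The product lies in $H_3$ because $c_2(x)=0$.

This is the functorial definition of \cite[Section 6]{Fox}, written on elements. There $\Pi$ appears as $(I_1/I_3)\ot_HP_2(H)$ with $P_2(H)=I(H)/I^3(H)$, and $x$ is lifted to $P_2(H)\wedge P_2(H)$. Every such lift has the form $\sum(a_i-1)\wedge(b_i-1)$, and Hartl's maps $l_3^{\cG H}$ and $c_3^H$ send it to $\sum\ell(a_i,b_i)$ and $\prod[a_i,b_i]H_4$.

Neither construction refers to a presentation, and both are visibly natural in $(G,\cG,H)$.

\head{Explicit formula for $\delta_2$.} Let $x\in X$. Choose $h_1,\dots,h_n\in H$ and integers $d_k$, $m_{ij}$ such that
\[ h_k^{d_k}\in H_2,\qquad x=\sum_{i<j}m_{ij}\,\bar h_i\wedge\bar h_j, \]
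and such that for each $k$
\begin{equation}\label{data}
h_1^{\alpha_{k1}}\cdots h_n^{\alpha_{kn}}=g_k'\,g_k^{d_k}\quad\text{for some }g_k'\in G_{(2)},\ g_k\in G.
\end{equation}
Here $\alpha_{kl}$ is $m_{lk}$, $0$ or $-m_{kl}$ according as $l<k$, $l=k$ or $l>k$. Such a choice is always possible, and if $B$ is finitely generated then any cyclic decomposition $B=\bigoplus(\Z/d_k)\bar h_k$ will do (see Step 4). Put
\[ \gamma=\prod_{i<j}[h_i,h_j]^{m_{ij}}\in H_3,\qquad
q_k=\sum_l\tbinom{\alpha_{kl}}2\bar h_l^2+\sum_{l<l'}\alpha_{kl}\alpha_{kl'}\bar h_l\bar h_{l'}\in V_2. \]
Then
\begin{equation}\label{d2ex}
\begin{split}
\delta_2(x)={}&\sum_k\Big((g_k')_2\ot\bar h_k+\bar g_k\ot(h_k^{d_k})_2+\tbinom{d_k}2\,\bar g_k(\bar g_k-\bar h_k)\ot\bar h_k-1\ot q_k\bar h_k\Big)\\
&-1\ot(\gamma)_3+\Imm\delta_1.
\end{split}
\end{equation}
This is the formula of \cite{Fox}, with one misprint corrected. In the arXiv version the term involving $\gamma$ stands inside the sum over $k$, whereas by \eqref{d2} it occurs only once.

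\head{Proof of Theorem \ref{main}.} We evaluate the right-hand side of \eqref{ker}. Step 1 treats $S$, Steps 2 and 3 treat $D(R)$, and Step 4 verifies \eqref{d2ex}.

\head{Step 1:} \emph{$\kappa(T_2\cap S)=\Imm\delta_1$.}

The map $I_1\times R\to T_1/\Ker\kappa$, $(u,r)\mapsto u\,Dr$, is biadditive. Since $\pi(r)=1$, Lemma \ref{rule} shows that it vanishes when $u\in I_2$ and when $r\in R\cap F_2$. So it induces a homomorphism
\[ \varphi\colon A\ot K\to T_1/\Ker\kappa \]
whose image is the image of $S$. Followed by the projection onto $T_1/T_2$, it becomes the canonical map $A\ot K\to A\ot E$. The kernel of the latter is $\Tor(A,B)$, because $E$ is free abelian. Identifying $T_2/\Ker\kappa$ with $W$, we obtain
\[ \kappa(T_2\cap S)=\varphi\big(\Tor(A,B)\big). \]

Let $g\in G$ and $h\in H$ with $h^d\in H_2$. Lift $h$ to $f\in F$, and write $f^d=rw$ with $r\in R$ and $w\in F_2$. Then $Dr=D(f^d)-Dw$, so by \eqref{pow}
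\begin{equation}\label{power}
(g-1)Dr\equiv\Big(d(g-1)+\tbinom d2(g-1)(h-1)\Big)Df-(g-1)Dw \mod T_3.
\end{equation}
Suppose also that $g^d\in G_{(2)}$. By (F3) the generator $\langle\bar g,d,\bar h\rangle$ corresponds to $\bar g\ot rF_2\in A\ot K$. By \eqref{pow}, $d(g-1)$ lies in $I_2$ and has class $(g^d)_2-\binom d2\bar g^2$. Applying Lemma \ref{rule} to \eqref{power} gives
\[ \varphi\langle\bar g,d,\bar h\rangle=\Big((g^d)_2-\tbinom d2\bar g^2+\tbinom d2\bar g\bar h\Big)\ot\bar h-\bar g\ot(h^d)_2=-\delta_1\langle\bar g,d,\bar h\rangle. \]
This proves the claim.

Consequently $\kappa$ extends to a homomorphism
\[ \bar\kappa\colon T_2+S\to W/\Imm\delta_1\qquad\text{with}\qquad\bar\kappa(T_3+S)=0. \]
By Lemma \ref{pres}(b), $\Pi=T_1/(T_3+S)$. If $z\in T_2$ has image $y\in U_2\ot B$, then $\beta(y)$ is the class of $z$ in $\Pi$, and $\nu(y)=\kappa(z)$. So for $t\in T_2+S$ with class $\bar t\in\Pi$ we have an equality of cosets of $\Imm\delta_1$,
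\begin{equation}\label{coset}
\nu\big(\beta^{-1}(\bar t\,)\big)=\kappa\big(T_2\cap(t+T_3+S)\big)=\bar\kappa(t).
\end{equation}

\head{Step 2:} \emph{$\delta_2$ is a homomorphism $X\to W/\Imm\delta_1$.}

By (F2) there is an epimorphism
\[ \xi\colon F_2\to F_2/F_3\cong E\wedge E\to B\wedge B. \]
Its kernel is $[F,R]F_3$, since the kernel of $E\wedge E\to B\wedge B$ is the image of $E\ot K$. Let $w=\prod[f_i,f_i']\in F_2$, and let $a_i,b_i\in H$ be the images of $f_i,f_i'$. By \eqref{prod}, $D$ induces a homomorphism $F_2\to T_1/T_3$. By \eqref{comm},
\[ [f,f']-1\equiv[f-1,f'-1]\,\big(1-(f-1)-(f'-1)\big) \mod\ff^{\,4}. \]
Hence
\begin{equation}\label{Dw}
\xi(w)=\sum\bar a_i\wedge\bar b_i,\qquad\text{and the class of $Dw$ in $\Pi$ is }\ \sum\ell(a_i,b_i).
\end{equation}
In particular the class of $Dw$ in $T_1/(T_2+S)=A\ot B$ is $l_2\xi(w)$. Also $c_2\xi(w)=\pi(w)H_3$. Therefore the subgroup $Y=\xi^{-1}(X)$ is
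\[ Y=\{\,w\in F_2\mid Dw\in T_2+S,\ \pi(w)\in H_3\,\}, \]
and we can define a homomorphism
\[ \Delta\colon Y\to W/\Imm\delta_1,\qquad\Delta(w)=\bar\kappa(Dw)-1\ot(w)_3. \]
It vanishes on $F_3$ by Lemma \ref{rule} and on $[F,R]$ by \eqref{FR}. So it factors through $\xi\colon Y\twoheadrightarrow X$.

Now take any expression $x=\sum\bar a_i\wedge\bar b_i$ of an element of $X$, and lift it to $w\in Y$ as above. By \eqref{coset} and \eqref{Dw}, the elements \eqref{d2} belonging to this expression form exactly the coset $\Delta(w)$, which depends only on $x$. Thus $\delta_2\xi=\Delta$ on $Y$, and the claim follows.

\head{Step 3:} \emph{exactness.}

Suppose that $Dr+s\in T_2$ with $r\in R$ and $s\in S$. The class of $Dr$ in $T_0/T_1=E$ is $rF_2$, so $r\in F_2$, and hence $r\in R\cap Y$. Conversely, every $r\in R\cap Y$ admits such an $s$. In this situation
\[ \kappa(Dr+s)+\Imm\delta_1=\bar\kappa(Dr)=\Delta(r). \]
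By \eqref{ker} and Step 1, therefore, $\Ker\theta_3^{\cG H}$ contains $\Imm\delta_1$, with quotient $\Delta(R\cap Y)$. Finally $F_3\subset Y\subset RF_3$, so $Y=(R\cap Y)F_3$ and
\[ \Delta(R\cap Y)=\Delta(Y)=\Imm\delta_2. \]
This establishes the exact sequence.

\head{Step 4:} \emph{the explicit formula.}

We first check that the data exist. Tensor products and exterior squares commute with direct limits. So $x$ comes from some $x_0\in B_0\wedge B_0$, where $B_0\subset B$ is finitely generated and $x_0$ maps to zero in $A\ot B_0$. If $B$ is finitely generated, take $B_0=B$. Write $B_0=\bigoplus(\Z/d_k)\bar h_k$ and $x_0=\sum_{i<j}m_{ij}\bar h_i\wedge\bar h_j$. The image of $x_0$ in $A\ot B_0=\bigoplus A/d_kA$ has $k$-th component $\sum_l\alpha_{kl}\bar h_l$. Its vanishing is condition \eqref{data}.

Lift $h_k$ to $f_k\in F$, and put
\[ w=\prod_{i<j}[f_i,f_j]^{m_{ij}},\qquad u_k=\sum_l\alpha_{kl}(h_l-1). \]
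Then $\delta_2(x)=\bar\kappa(Dw)-1\ot(\gamma)_3$. Collecting the coefficient of $Df_k$ in \eqref{Dw} gives
\[ Dw\equiv\sum_k\Big(\big(u_k-d_k(g_k-1)\big)Df_k+d_k(g_k-1)Df_k-[u_k,h_k-1]Df_k\Big) \mod T_3+S. \]
We apply $\bar\kappa$ to the three terms, using Lemma \ref{rule}.
\begin{itemize}
\item Expand both sides of \eqref{data} modulo $I_3$ by \eqref{prod} and \eqref{pow}. This shows that $u_k-d_k(g_k-1)$ lies in $I_2$. It also gives its class, so that the first term contributes
\[ \Big((g_k')_2+\tbinom{d_k}2\bar g_k^2-q_k\Big)\ot\bar h_k. \]
\item By \eqref{power} with $(g,d,h)=(g_k,d_k,h_k)$, the second term lies in $T_2+S$ and contributes
\[ \bar g_k\ot(h_k^{d_k})_2-\tbinom{d_k}2\bar g_k\bar h_k\ot\bar h_k. \]
\item The third term contributes $-[d_k\bar g_k,\bar h_k]\ot\bar h_k$. This is zero because $d_k\bar h_k=0$.
\end{itemize}
Summing over $k$ yields \eqref{d2ex}.\hfbox

\begin{bem}\label{by}\rm The argument at the start of Step 3 gives $T_1\cap\Ker\mu=D(R\cap F_2)+S$. Hence
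\[ I(G)I(H)/I_nI(H)\cong T_1\big/\big(T_n+S+D(R\cap F_2)\big). \]
Since $F_2\cap\pi^{-1}(H_{n+1})=(R\cap F_2)F_{n+1}$ and $D(F_{n+1})\subset T_n$, formula \eqref{Dw} turns this, for $n=2$ and $n=3$, into
\begin{align*}
Q_2^{\cG}(G,H)&\cong(A\ot B)\big/l_2(\Ker c_2),\\
I(G)I(H)/I_3I(H)&\cong\Pi\Big/\Big\{\sum\ell(a_i,b_i)\ \Big|\ \prod[a_i,b_i]\in H_4\Big\}.
\end{align*}
These are the non-relative cases of the isomorphisms in Theorems 3.6 and 6.6 of \cite{Fox}. The second is the starting point of the original proof of Theorem \ref{main}.
\end{bem}

\begin{thebibliography}{99}\small

\bibitem{BG} F.~Bachmann and L.~Gr\"unenfelder, Homological methods and the third dimension subgroup, \emph{Comment. Math. Helv.} 47 (1972), 526--531.

\bibitem{Fo} R.~H. Fox, Free differential calculus I, \emph{Ann. of Math.} 57 (1953), 547--560.

\bibitem{Gr} L.~Gr\"unenfelder, Lower central series, augmentation quotients and homology of groups, \emph{Comment. Math. Helv.} 55 (1980), 159--177.

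\bibitem{Gu} N.~Gupta, \emph{Free Group Rings}, Contemp. Math. 66, Amer. Math. Soc., 1987.

\bibitem{Q3} M.~Hartl, Some successive quotients of group ring filtrations induced by N-series, \emph{Comm. Algebra} 23 (1995), 3831--3853.

\bibitem{Fox} M.~Hartl, On Fox quotients of arbitrary group algebras, arXiv:0707.0281.

\bibitem{HMP} M.~Hartl, R.~Mikhailov and I.~B.~S. Passi, Dimension quotients, arXiv:0803.3290.

\bibitem{HS} P.~J. Hilton and U.~Stammbach, \emph{A Course in Homological Algebra}, Springer, 1971.

\bibitem{ML} S.~Mac Lane, \emph{Homology}, Springer, 1963.

\bibitem{MKS} W.~Magnus, A.~Karrass and D.~Solitar, \emph{Combinatorial Group Theory}, Interscience, 1966.

\bibitem{MP} R.~Mikhailov and I.~B.~S. Passi, Dimension quotients, Fox subgroups and limits of functors, arXiv:1703.08304.

\bibitem{Qu} D.~Quillen, On the associated graded ring of a group ring, \emph{J. Algebra} 10 (1968), 411--418.

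\bibitem{St} J.~R. Stallings, Quotients of the powers of the augmentation ideal in a group ring, in \emph{Knots, Groups, and 3-Manifolds}, Ann. of Math. Studies 84 (1975), 101--118.

\bibitem{Ta} K.~Tahara, On the structure of $Q_3(G)$ and the fourth dimension subgroups, \emph{Japan. J. Math.} 3 (1977), 381--394.

\end{thebibliography}

\end{document}
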